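\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Clust}{\mathbf{Clust}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\SDP}{\mathrm{SDP}^*}
\newcommand{\Dict}{\mathrm{Dict}}
\newcommand{\Gauss}{\mathrm{Gauss}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\title{Sharp kernel clustering with many clusters and without centering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given positive semidefinite matrices $A=(a_{ij})$ of order $n$ and $B=(b_{st})$ of order $k$, the kernel clustering problem asks for a map $\sigma:[n]\to[k]$ maximizing $\sum_{i,j}a_{ij}b_{\sigma(i)\sigma(j)}$. Khot and Naor showed that for fixed $B$ and centered $A$ the approximation threshold is a geometric ratio $R(B)^2/C(B)$, and asked what happens when either restriction is lifted. We answer both questions. When $B$ is part of the input, a clustering within a factor $(1+\e)R(B)^2/C(B)$ of the optimum can be found in time polynomial in $n$ and $k$ for every fixed $\e>0$. Under the Exponential Time Hypothesis, the degree of this polynomial must depend on $\e$. When $A$ is not centered, we identify the NP-hardness threshold for every $B$ as a Gaussian parameter $\kappa(B)$ and give a matching rounding algorithm. This parameter can exceed $R(B)^2/C(B)$, already for $k=3$. It is always less than $3.057$, which improves the known ratio $1+\frac{3\pi}{2}$.
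\end{abstract}

\section{Introduction}

Kernel clustering was introduced by Song, Smola, Gretton and Borgwardt~\cite{SSGB}. The data form an $n\times n$ symmetric positive semidefinite matrix $A=(a_{ij})$, and the structure that one hopes to find in them is described by a $k\times k$ symmetric positive semidefinite matrix $B=(b_{st})$. Write $[n]=\{1,\dots,n\}$. A clustering is a map $\sigma:[n]\to[k]$, and
$$
\val(\sigma)=\sum_{i,j=1}^na_{ij}b_{\sigma(i)\sigma(j)},\qquad \Clust(A|B)=\max_\sigma\val(\sigma).
$$
The matrix $A$ is called centered if its entries sum to zero.

Let $B$ be the Gram matrix of $v_1,\dots,v_k\in\R^k$. To avoid trivialities we assume that these vectors are not all equal. Let $R(B)$ and $w(B)$ be the radius and the center of the smallest ball containing them, and put
$$
C(B)=\max_{f:\R^{k-1}\to\{v_1,\dots,v_k\}}\left\|\E\left[f(g)g^{\mathsf T}\right]\right\|^2 .
$$
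Here and below $g$ is a standard Gaussian vector, and $\|\cdot\|$ is the Euclidean norm of a vector, matrix or tensor. Khot and Naor~\cite{KN} proved that for fixed $B$ and centered $A$ one can approximate $\Clust(A|B)$ in polynomial time within a factor $R(B)^2/C(B)$, and that every smaller factor is Unique Games hard.

Two of the conjectures around this theorem have since been addressed. A proof of the Unique Games Conjecture was announced in~\cite{OAI-UG}; NP-hardness for $k=2$ had been obtained earlier by Bri\"et, Regev and Saket~\cite{BRS}. The Propeller Conjecture, that $C(I_k)=\frac9{8\pi}$ for $k\ge3$, was proved for $k=4$ in~\cite{HJN} and in general in~\cite{OAI-P}; see also~\cite{Hei}. We do not use the Unique Games Conjecture, and we use the propeller bound only to evaluate $C(I_k)$.

The theorem of~\cite{KN} has two further restrictions, which are the subjects of Questions 1 and 3 of that paper. The first is that $k$ must be small. The rounding procedure needs a function that nearly attains $C(B)$, and the search for one in~\cite{KN} takes time at least exponential in $k$. Question 1 asks whether the ratio $(1+\e)R(B)^2/C(B)$ can be achieved in time polynomial in $n$ and $k$, and perhaps also in $1/\e$. The answer to the first part is yes, and the answer to the second is no.

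\begin{theorem}\label{thm:k}
\emph{(a)} There is a randomized algorithm which, given $\e\in(0,1)$, a centered $A$ and any $B$, runs in time $n^{O(1)}k^{O(1/\e^2)}2^{(1/\e)^{O(1)}}$ and outputs a clustering $\sigma$ with
\begin{equation}\label{eq:guarantee}
\Clust(A|B)\le(1+\e)\frac{R(B)^2}{C(B)}\,\E[\val(\sigma)].
\end{equation}
\emph{(b)} Assume the randomized Exponential Time Hypothesis. Then no algorithm that outputs a clustering satisfying~\eqref{eq:guarantee} runs in time $F(\e)(nk)^{O(1)}$, for any function $F$.
\end{theorem}

Part (b) is specific to finding a clustering. The semidefinite program of~\cite{KN} estimates the number $\Clust(A|B)$ within a factor $R(B)^2/C(B)$ in time $(nk)^{O(1)}$.

The second restriction is that $A$ must be centered. Without it, the best ratio that we know of in the literature is $1+\frac{3\pi}2\approx5.71$, from~\cite{KN08}, and Question 3 of~\cite{KN} asks for the exact threshold. To describe it, let
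$$h(y)=\max_{s\in[k]}\langle v_s,y\rangle.$$
A \emph{configuration} is a finite list $\T$ of pairs $(p_i,\zeta_i)$, where $p_i\in\R^r$ and $\zeta_i$ is a finitely supported random vector in $\R^r$ with mean zero. Let $\Gamma_{i1},\Gamma_{i2},\dots$ be independent mean zero Gaussian vectors with the same covariance as $\zeta_i$. With $M_0,M_1,\dots$ ranging over $k\times r$ matrices, define
\begin{align*}
\Dict(\T)&=\max\Big\{\sum_i\E\,h(M_0p_i+M_1\zeta_i):\ \|M_0\|^2+\|M_1\|^2\le1\Big\},\\
\Gauss(\T)&=\sup\Big\{\sum_i\E\,h\Big(M_0p_i+\sum_{j=1}^JM_j\Gamma_{ij}\Big):\ J\ge1,\ \sum_{j=0}^J\|M_j\|^2\le1\Big\}.
\end{align*}
Let $\kappa(B)$ be the least constant such that $\Dict(\T)^2\le\kappa(B)\Gauss(\T)^2$ for all $\T$. The proofs show that it is enough to take $r=k$ and $J=k^2$. The ratio $R(B)^2/C(B)$ arises from a configuration with a single pair, in which $p=0$.

\begin{theorem}\label{thm:kappa}
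Fix $B$, and let the input $A$ be an arbitrary symmetric positive semidefinite matrix.

\emph{(a)} One can approximate $\Clust(A|B)$ within a factor $\kappa(B)$ in polynomial time. Moreover, a randomized algorithm finds, in time polynomial in $n$ and $1/\e$, a clustering $\sigma$ with $\Clust(A|B)\le(1+\e)\kappa(B)\E[\val(\sigma)]$.

\emph{(b)} Approximating $\Clust(A|B)$ within any constant factor less than $\kappa(B)$ is NP-hard.
\end{theorem}

The formula for $\kappa(B)$ is variational. The next theorem gives explicit information about it, and shows that the threshold of~\cite{KN} does not carry over to non-centered matrices in general.

\begin{theorem}\label{thm:explicit}
Let $K_0=\frac{8\pi}9+\frac9{9+8\pi}<3.057$.

\emph{(a)} For every $B$,
$$\frac{R(B)^2}{C(B)}\le\kappa(B)\le\min\left\{1+\frac{R(B)^2}{C(B)},\ K_0\right\}.$$
For arbitrary $A$ and $B$, a clustering with $\Clust(A|B)\le K_0\E[\val(\sigma)]$ can be found in time $(nk)^{O(1)}$.

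\emph{(b)} We have $\kappa(B)=R(B)^2/C(B)$ if $k=2$, or if $\langle v_s-w(B),w(B)\rangle=0$ for all $s$. In particular $\kappa(I_k)=\frac{8\pi}9\left(1-\frac1k\right)$ for $k\ge3$.

\emph{(c)} For $B=\left(\begin{smallmatrix}1&-1&0\\-1&1&0\\0&0&2\end{smallmatrix}\right)$ we have $\kappa(B)>R(B)^2/C(B)=\frac{9\pi}{16}$.
\end{theorem}

We now describe the proofs and their sources. The number $\sqrt{C(B)}$ is the maximum of $\E h(Tg)$ over matrices $T$ of norm one. The point behind Theorem~\ref{thm:k}(a) is that this maximum is nearly attained by a matrix of rank $O(1/\e)$ whose range is spanned by $O(1/\e^2)$ differences of the $v_s$. The loss in the rank reduction is the constant of Bri\"et, de Oliveira Filho and Vallentin~\cite{BOV}, and the choice of the range uses Maurey's empirical method~\cite{Pis}. Related approximation schemes were given by Meka~\cite{Meka}, for a fixed Gaussian process, and by Paes Leme, Stein, Teng and Worah~\cite{PSTW}, for the maximum of the coordinates of a Gaussian vector.

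The idea that the threshold should be the integrality gap of a relaxation is due to Raghavendra~\cite{Rag}, and Raghavendra and Steurer~\cite{RS} carried it out for the Grothendieck problem. It is remarked in~\cite{KN08}, with the details omitted, that Raghavendra's reduction applies to kernel clustering under the Unique Games Conjecture, but supplies neither a rounding procedure nor a description of the threshold. We obtain both from a Grothendieck inequality with sharp constant $\kappa(B)$. Its proof converts a solution of the relaxation into a configuration in $\R^k$.

Our reduction from Smooth Label Cover follows Guruswami, Raghavendra, Saket and Wu~\cite{GRSW} and the version of their argument in~\cite{BRS}. We need it with errors that do not depend on $k$. For Theorem~\ref{thm:k}(b) we then encode a formula twice: once in $A$, by this reduction, and once in $B$, so that $C(B)$ detects satisfiability.

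\subsection{Open problems}

\begin{question}\emph{What is $\sup_B\kappa(B)$? Theorem~\ref{thm:explicit} places it between $\frac{8\pi}9\approx2.793$ and $K_0$. We have not determined it.}\end{question}

\begin{question}\emph{For non-centered $A$ and fixed $\e$, can the ratio $(1+\e)\kappa(B)$ be achieved by a clustering found in time polynomial in both $n$ and $k$? The algorithm of Theorem~\ref{thm:kappa} is exponential in $k$. In polynomial time we obtain only the ratio $K_0$ for general $B$.}\end{question}

\section{Preliminaries on the parameter $C(B)$}

We abbreviate $R=R(B)$, $C=C(B)$, $w=w(B)$ and $\kappa=\kappa(B)$. These numbers, and $\Dict$ and $\Gauss$, do not change if the $v_s$ are realized in a space of another dimension. Write $a_{ij}=\langle u_i,u_j\rangle$ and $u=\sum_iu_i$, so that $A$ is centered exactly when $u=0$. As is customary, we treat semidefinite programming, matrix square roots and Gaussian sampling as exact operations.

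\begin{lemma}\label{lem:dual}
We have $\sqrt{\Clust(A|B)}=\max_{\|Z\|\le1}\sum_ih(Zu_i)$. If $Z$ is a random matrix with $\E\|Z\|^2\le1$ and $\sigma(i)$ is a label attaining $h(Zu_i)$, then $\sqrt{\E\val(\sigma)}\ge\E\sum_ih(Zu_i)$.
\end{lemma}
\begin{proof}
For $Y_\sigma=\sum_iv_{\sigma(i)}u_i^{\mathsf T}$ we have $\val(\sigma)=\|Y_\sigma\|^2$ and $\max_\sigma\langle Z,Y_\sigma\rangle=\sum_ih(Zu_i)$. Both claims follow by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $\Phi$ be convex and positively homogeneous on $\R^d$, with maximum $\Phi^*$ on the unit ball. Among the $(2d/\e)^{O(d)}$ points of $\frac{\e}{\sqrt d}\mathbb Z^d$ in this ball there is one where $\Phi\ge(1-\e)\Phi^*$.
\end{lemma}
\begin{proof}
Round the coordinates of a maximizer $x$ toward zero, obtaining $y$. Then $\Phi^*\le\Phi(y)+\Phi(x-y)\le\Phi(y)+\e\Phi^*$.
\end{proof}

For a bounded measurable $f:\R^m\to\R^k$ let $P(f)=\E[f(g)g^{\mathsf T}]$. Adding a constant to $f$ does not change $P(f)$, and $\|P(f)\|^2\le\E\|f(g)\|^2$ by Bessel's inequality. Let $C_m$ be the supremum of $\|P(f)\|^2$ over $f:\R^m\to\{v_1,\dots,v_k\}$. It is nondecreasing in $m$, and equals $C$ for $m\ge k-1$ by \cite[Lemma 2.2]{KN}. Since $\langle T,P(f)\rangle=\E\langle f(g),Tg\rangle$,
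\begin{equation}\label{eq:Cm}
\sqrt{C_m}=\max\big\{\E h(Tg):\ T\text{ a $k\times m$ matrix},\ \|T\|\le1\big\}.
\end{equation}
Let $f_T(y)$ be a vector $v_s$ attaining $h(Ty)$. Then $\|P(f_T)\|\ge\E h(Tg)$ whenever $\|T\|\le1$. In particular the supremum defining $C_m$ is attained.

Let $S(A)$ be the maximum of $\sum_{i,j}a_{ij}\langle x_i,x_j\rangle$ over vectors of norm at most one in a Hilbert space. This semidefinite program has an optimal solution $x_1^*,\dots,x_n^*$ consisting of unit vectors in $\R^n$. The following is the rounding inequality of~\cite[Section 3]{KN}.

\begin{lemma}\label{lem:round}
If $G$ is an $m\times n$ matrix of independent standard Gaussians and $f:\R^m\to\R^k$ is bounded and measurable, then $\E\|\sum_if(Gx_i^*)u_i^{\mathsf T}\|^2\ge\|P(f)\|^2S(A)$. In particular $\Clust(A|B)\ge C\cdot S(A)$.
\end{lemma}
\begin{proof}
For a unit vector $x$ we have $\E[f(Gx)\otimes G]=P(f)\otimes x$. Apply Bessel's inequality with respect to the entries of $G$.
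\end{proof}

There is a probability measure $\mu^*$ on $[k]$ under which $v_s$ has mean $w$ and $\|v_s-w\|=R$ almost surely \cite[Fact 5.1]{KN}. It can be computed by maximizing the variance of $v_s$, which is a convex program. Split $\R^2$ into three sectors of angle $2\pi/3$, and let $f^*$ take the values $v_{s_1},v_{s_2},v_{s_3}$ on them, where the $s_l$ are drawn independently from $\mu^*$. The Gaussian moments $z_l$ of the sectors satisfy $\|z_l\|^2=\frac3{8\pi}$, and $P(f^*)=\sum_l(v_{s_l}-w)z_l^{\mathsf T}$. Hence
\begin{equation}\label{eq:triangle}
C\ge\E\|P(f^*)\|^2=\frac9{8\pi}R^2>\frac{R^2}3 .
\end{equation}
This is a weighted form of an averaging argument from~\cite{KN08}.

\begin{proposition}\label{prop:sparse}
Let $\e\in(0,1/2)$, $m=\lceil1/\e\rceil$ and $N=\lceil12m/\e\rceil$. There are $s_1,\dots,s_N\in[k]$ and a $k\times m$ matrix $T$ of norm one, with columns in the span of the vectors $v_{s_l}-v_1$, such that $\E h(Tg)\ge\sqrt{(1-2\e)C}$.
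\end{proposition}
\begin{proof}
Let $T_0$ attain~\eqref{eq:Cm} for $C_{k-1}=C$, and let $G$ be a $(k-1)\times m$ standard Gaussian matrix independent of $g\in\R^m$. Given $g$, the vector $Gg$ is $\|g\|$ times a standard Gaussian vector. Therefore
$$\E\|g\|\sqrt C=\E h(T_0Gg)\le\sqrt{C_m}\,\E\|T_0G\|\le\sqrt{mC_m}.$$
The Gaussian Poincar\'e inequality gives $(\E\|g\|)^2\ge m-1$, so $C_m\ge(1-\e)C$.

Let $f$ attain $C_m$, and put $P=P(f)$ and $P'=\frac1N\sum_{l=1}^N(f(g_l)-v_1)g_l^{\mathsf T}$, with $g_1,\dots,g_N$ independent copies of $g$. Then $\E P'=P$, and by~\eqref{eq:triangle},
$$\E\|P'-P\|^2\le\frac{4R^2m}N\le\e C.$$
Fix an outcome with $\|P'-P\|^2\le\e C$, and let $\Pi$ be the orthogonal projection onto the span of the vectors $f(g_l)-v_1$. As $\Pi P'=P'$, we get $\|\Pi P\|^2\ge\|P\|^2-\|P-P'\|^2\ge(1-2\e)C$. For $T=\Pi P/\|\Pi P\|$ we have $\E h(Tg)\ge\langle T,P\rangle=\|\Pi P\|$.
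\end{proof}

\section{A Grothendieck inequality without centering}\label{sec:ineq}

Let $\SDP(A|B)$ be the maximum of
$$
\sum_{i,j=1}^n\sum_{s,t=1}^ka_{ij}b_{st}\langle x_{is},x_{jt}\rangle=\Big\|\sum_{i,s}v_s\otimes u_i\otimes x_{is}\Big\|^2
$$
over vectors $x_0,x_{is}$ in a Hilbert space such that $\|x_0\|=1$ and, for each $i$, the vectors $x_{i1},\dots,x_{ik}$ are orthogonal and sum to $x_0$. This is a semidefinite program of polynomial size.

\begin{theorem}\label{thm:gro}
For every symmetric positive semidefinite $A$,
\begin{equation}\label{eq:gro}
\Clust(A|B)\le\SDP(A|B)\le\kappa(B)\Clust(A|B).
\end{equation}
\end{theorem}
\begin{proof}
For the first inequality take $x_{is}=\1_{\{\sigma(i)=s\}}x_0$. For the second, fix an optimal solution and put $\mu_i(s)=\|x_{is}\|^2=\langle x_{is},x_0\rangle$. This is a probability measure on $[k]$. Let $s_i$ have law $\mu_i$, and let
$$\chi_i=\frac{x_{is_i}}{\mu_i(s_i)}-x_0\in x_0^\perp .$$
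Then $\E\chi_i=0$. For $\theta\perp x_0$ we have $\E\langle\chi_i,\theta\rangle^2=\sum_s\langle x_{is},\theta\rangle^2/\|x_{is}\|^2\le\|\theta\|^2$, so the covariance of $\chi_i$ is at most the identity. Separating the component along $x_0$ gives
\begin{equation}\label{eq:split}
\SDP(A|B)=\|Y_0\|^2+\|Y_1\|^2,\qquad Y_0=\sum_i\E[v_{s_i}]u_i^{\mathsf T},\quad Y_1=\sum_i\E\big[v_{s_i}(u_i\otimes\chi_i)^{\mathsf T}\big].
\end{equation}
Take polar decompositions $Y_l=L_lU_l$. Here $L_l$ is $k\times k$ with $\|L_l\|=\|Y_l\|$, and $U_l$ has operator norm at most one. Let $\T$ be the configuration in $\R^k$ given by $p_i=U_0u_i$ and $\zeta_i=U_1(u_i\otimes\chi_i)$. Since
$$\sum_i\E h(L_0p_i+L_1\zeta_i)\ge\sum_i\E\big\langle v_{s_i},Y_0u_i+Y_1(u_i\otimes\chi_i)\big\rangle=\|Y_0\|^2+\|Y_1\|^2,$$
homogeneity gives $\Dict(\T)^2\ge\SDP(A|B)$.

For a tuple $\mathbf M=(M_0,\dots,M_J)$ of $k\times k$ matrices define a random linear map and a number by
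\begin{equation}\label{eq:ZM}
Z_{\mathbf M}y=M_0U_0y+\sum_{j=1}^JM_jU_1(y\otimes g_j),\qquad\Phi(\mathbf M)=\sum_i\E h(Z_{\mathbf M}u_i),
\end{equation}
where the $g_j$ are independent standard Gaussian vectors in $x_0^\perp$. We have
$$\E\|Z_{\mathbf M}\|^2=\|M_0U_0\|^2+\sum_{j\ge1}\|M_jU_1\|^2\le\|\mathbf M\|^2 .$$
The covariance of $U_1(u_i\otimes g_j)$ dominates that of $\zeta_i$. So this vector is distributed as $\Gamma_{ij}$ plus an independent mean zero Gaussian vector, and Jensen's inequality gives
$$\Phi(\mathbf M)\ge\sum_i\E h\Big(M_0p_i+\sum_jM_j\Gamma_{ij}\Big).$$
The law of $\sum_jM_j\Gamma_{ij}$, and the sum $\sum_{j\ge1}\|M_j\|^2$, depend on $M_1,\dots,M_J$ only through the positive semidefinite matrix $\sum_{j\ge1}\mathrm{vec}(M_j)\mathrm{vec}(M_j)^{\mathsf T}$. This matrix has order $k^2$, so by the spectral theorem we may take $J=k^2$ in the definition of $\Gauss(\T)$. With this $J$,
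\begin{equation}\label{eq:Phi}
\SDP(A|B)\le\kappa\,\Gauss(\T)^2\le\kappa\Big(\max_{\|\mathbf M\|\le1}\Phi(\mathbf M)\Big)^2 .
\end{equation}
By Lemma~\ref{lem:dual} the right side is at most $\kappa\,\Clust(A|B)$.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:sharp}
If $\SDP(A|B)\le K\,\Clust(A|B)$ for every $A$, then $\kappa(B)\le K$.
\end{theorem}
\begin{proof}
Fix a configuration $\T$ in $\R^r$, and let $M_0,M_1$ attain $\Dict(\T)$. Write $\zeta_i=\Sigma_i^{1/2}\chi_i$, where $\Sigma_i$ is the covariance of $\zeta_i$ and $\chi_i$ is finitely supported with mean zero and identity covariance. (On the kernel of $\Sigma_i$ use independent signs.) Let $s_i$, a function of $\chi_i$, be a label attaining $h(M_0p_i+M_1\zeta_i)$.

Fix $\delta>0$. Let $G$ be an $r\times N$ standard Gaussian matrix, and let $G_\omega$ be its conditional expectation on the cell $\omega$ of a finite partition. Write $G_\omega=\sqrt N\,H_\omega O_\omega$, where $H_\omega=(G_\omega G_\omega^{\mathsf T}/N)^{1/2}$ and $O_\omega$ has orthonormal rows. By the law of large numbers, taking $N$ large and then the partition fine, we may assume that $\E\|H_\omega-I\|\le\delta$. Let $A$ be the Gram matrix of the vectors
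$$u_{i\omega}=\Pr[\omega]\,\big(p_i,\Sigma_i^{1/2}G_\omega\big)\in\R^r\oplus\R^{r\times N}.$$
A linear map from this space to $\R^k$ has the form $(p,Q)\mapsto M_0'p+\sum_{j=1}^NM_j'Qe_j$, and its squared norm is $\sum_j\|M_j'\|^2$. Lemma~\ref{lem:dual} and Jensen's inequality therefore give $\Clust(A|B)\le\Gauss(\T)^2$.

For each $(i,\omega)$, embed the $L_2$ space of functions of $\chi_i$ isometrically into $\R x_0\oplus\R^N\oplus\ell_2$. Send $1$ to $x_0$, send $\langle\theta,\chi_i\rangle$ to $O_\omega^{\mathsf T}\theta$, and send the orthogonal complement of these functions into $\ell_2$. Let $x_{i\omega s}$ be the image of $\1_{\{s_i=s\}}$. These vectors are feasible for $\SDP(A|B)$. The linear functional
$$v\otimes(p,Q)\otimes(\alpha x_0,y,z)\longmapsto\alpha\langle v,M_0p\rangle+N^{-1/2}\langle v,M_1Qy\rangle$$
has norm at most one. Its value at $\sum v_s\otimes u_{i\omega}\otimes x_{i\omega s}$ is
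$$\sum_i\E\big\langle v_{s_i},M_0p_i+M_1\Sigma_i^{1/2}H_\omega\chi_i\big\rangle\ge\Dict(\T)-O_{\T,B}(\delta),$$
where $\omega$ and $\chi_i$ are independent. Letting $\delta\to0$ yields $\Dict(\T)^2\le K\,\Gauss(\T)^2$.
\end{proof}

\section{The approximation algorithms}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:k}(a)]
Take $m,N$ as in Proposition~\ref{prop:sparse}, and compute $x_1^*,\dots,x_n^*$. For each of the $k^N$ tuples $(s_1,\dots,s_N)$, consider the space of $k\times m$ matrices with columns in the span of the vectors $v_{s_l}-v_1$. It has dimension at most $mN$. For every $T$ in the grid of Lemma~\ref{lem:grid} in this space, sample $G$ and assign to $i$ a label attaining $h(TGx_i^*)$. Output the best of the resulting clusterings. The running time is as claimed.

By Proposition~\ref{prop:sparse} and Lemma~\ref{lem:grid}, one of these matrices satisfies $(\E h(Tg))^2\ge(1-4\e)C$. By Lemma~\ref{lem:round}, its clustering has expected value at least $(1-4\e)C\cdot S(A)$. Since $u=0$, every clustering satisfies $\val(\sigma)=\|\sum_i(v_{\sigma(i)}-w)u_i^{\mathsf T}\|^2\le R^2S(A)$. Rescaling $\e$ gives~\eqref{eq:guarantee}.
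\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}(a)]
By~\eqref{eq:gro}, the number $\SDP(A|B)$ is the required estimate. To find a clustering, compute $U_0$ and $U_1$ from an optimal solution. For every $\mathbf M$ in the grid of Lemma~\ref{lem:grid}, with $J=k^2$, sample the map $Z_{\mathbf M}$ of~\eqref{eq:ZM} and assign to $i$ a label attaining $h(Z_{\mathbf M}u_i)$. Output the best result. The grid has $(k/\e)^{O(k^4)}$ points, and $\Phi$ is convex and positively homogeneous. So~\eqref{eq:Phi} and Lemma~\ref{lem:dual} show that the expected value is at least $(1-\e)^2\SDP(A|B)/\kappa$. Now rescale $\e$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:explicit}(a)]
Use the notation of~\eqref{eq:split}, and write $Y_0=wu^{\mathsf T}+W$. For each $i$, the tensor $\sum_s(v_s-w)\otimes x_{is}$ has squared norm $\sum_s\mu_i(s)\|v_s-w\|^2\le R^2$. Hence
\begin{equation}\label{eq:ball}
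\|W\|^2+\|Y_1\|^2=\Big\|\sum_{i,s}(v_s-w)\otimes u_i\otimes x_{is}\Big\|^2\le R^2S(A).
\end{equation}
Let $\sigma_1$ assign to each $i$ an independent label with law $\mu_i$. By convexity, $\E\val(\sigma_1)\ge\|Y_0\|^2$. Together with~\eqref{eq:ball} and Lemma~\ref{lem:round}, this gives $\SDP(A|B)\le(1+R^2/C)\Clust(A|B)$.

Next put $\beta=8\pi/9$, and let $\sigma_2(i)$ be the label of $f^*(Gx_i^*)$, with the random function $f^*$ of~\eqref{eq:triangle}. Each $v_{\sigma_2(i)}$ has mean $w$. Applying Lemma~\ref{lem:round} to $f^*-w$, we obtain
$$\E\val(\sigma_2)=\|wu^{\mathsf T}\|^2+\E\Big\|\sum_i(v_{\sigma_2(i)}-w)u_i^{\mathsf T}\Big\|^2\ge\|wu^{\mathsf T}\|^2+\frac{R^2S(A)}\beta.$$
By Cauchy--Schwarz, $\frac\beta{1+\beta}\|Y_0\|^2\le\beta\|wu^{\mathsf T}\|^2+\|W\|^2$. Therefore
$$\SDP(A|B)\le\frac{\|Y_0\|^2}{1+\beta}+\beta\|wu^{\mathsf T}\|^2+\|W\|^2+\|Y_1\|^2\le\frac{\E\val(\sigma_1)}{1+\beta}+\beta\,\E\val(\sigma_2).$$
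The better of $\sigma_1$ and $\sigma_2$ thus has expected value at least $\SDP(A|B)/K_0$. Both bounds on $\kappa$ now follow from Theorem~\ref{thm:sharp}.
\end{proof}

\section{Matching hardness}\label{sec:hard}

In this section the vectors $v_s$ lie in $\R^D$, for an arbitrary $D$. Both hardness results rest on the following reduction, in which the matrix $A_\varphi$ does not depend on $B$.

\begin{proposition}\label{prop:reduction}
Fix a configuration $\T$ and $\Lambda,\delta>0$. There is a polynomial time map from 3SAT formulas $\varphi$ to positive semidefinite matrices $A_\varphi$ such that, whenever $B$ is the Gram matrix of vectors with $\|v_s\|_{\ell_1}\le\Lambda$:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\sqrt{\Clust(A_\varphi|B)}\ge\Dict(\T)$;
\item otherwise, $\sqrt{\Clust(A_\varphi|B)}\le\Gauss(\T)+\delta$.
\end{itemize}
If all the $p_i$ vanish, then $A_\varphi$ is centered.
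\end{proposition}

Theorem~\ref{thm:kappa}(b) follows at once. Given $K<\kappa$, choose $\T$ with $\Dict(\T)^2>K\,\Gauss(\T)^2$, and then take $\delta$ small.

\subsection{A central limit estimate independent of the dimension}

\begin{lemma}\label{lem:clt}
Let $\zeta_1,\dots,\zeta_L$ be independent copies of a finitely supported mean zero vector $\zeta\in\R^r$, and let $\Gamma_1,\dots,\Gamma_L$ be independent mean zero Gaussian vectors with the same covariance. Suppose that $\|v_s\|_{\ell_1}\le\Lambda$ for all $s$. If $Z_1,\dots,Z_L$ are $D\times r$ matrices with $\|Z_j\|\le\tau$ and $\sum_j\|Z_j\|^2=\nu^2$, then for every $y\in\R^D$,
$$\Big|\E h\Big(y+\sum_jZ_j\zeta_j\Big)-\E h\Big(y+\sum_jZ_j\Gamma_j\Big)\Big|\le c\Lambda\tau^{1/7}(1+\nu^2),$$
where $c$ depends only on the law of $\zeta$.
\end{lemma}
\begin{proof}
Let $\nu_l^2$ be the sum over $j$ of the squared norms of the $l$th rows of the $Z_j$, so that $\sum_l\nu_l^2=\nu^2$. If $\xi$ is either of the two random sums, then $\E\xi_l^4\le c\nu_l^4$. Put $\theta=\tau^{2/7}$ and $I=\{l:\nu_l>\theta\}$. Then $|I|\le\nu^2/\theta^2$ and $\E\max_{l\notin I}|\xi_l|\le(c\theta^2\nu^2)^{1/4}$. Since $h$ is $\Lambda$-Lipschitz for the $\ell_\infty$ norm, deleting the coordinates of $\xi$ outside $I$ costs at most $c\Lambda\sqrt{\theta\nu}$.

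Put $\lambda=\tau^{3/7}$, and replace the function $z\mapsto h(y+z)$ on $\R^I$ by $z\mapsto\E h(y+z+\lambda g)$. This costs at most $\Lambda\lambda\sqrt{|I|}\le\Lambda\lambda\nu/\theta$. The third derivatives of the new function in unit directions are bounded by $c\Lambda/\lambda^2$. Now use Lindeberg's method: replace the $\zeta_j$ by the $\Gamma_j$ one at a time, and expand to second order. The first two moments agree, so the total error is at most $c\Lambda\lambda^{-2}\sum_j\|Z_j\|^3\le c\Lambda\lambda^{-2}\tau\nu^2$. Finally, $\sqrt\theta=\lambda/\theta=\tau/\lambda^2=\tau^{1/7}$.
\end{proof}

\subsection{The reduction from Smooth Label Cover}

An instance of Label Cover is a regular graph $(V,E)$ together with maps $\pi_{ex}:[L]\to[L']$, one for each edge $e$ and each endpoint $x$ of $e$. A labeling $\ell:V\to[L]$ satisfies $e=\{x,x'\}$ if $\pi_{ex}(\ell(x))=\pi_{ex'}(\ell(x'))$. We use the following theorem of~\cite{GRSW}, in the form stated in~\cite[Section 2]{BRS}.

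\begin{theorem}\label{thm:lc}
For all $\alpha,\gamma>0$ there are integers $L,L'$, and an integer $\Delta$ depending only on $\alpha$, such that it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies less than an $\alpha$ fraction of them. This holds for instances with the following properties.
\begin{enumerate}
\item For every $x\in V$ and $j\ne j'$, at most a $\gamma$ fraction of the edges $e$ at $x$ have $\pi_{ex}(j)=\pi_{ex}(j')$.
\item Every fiber of every $\pi_{ex}$ has at most $\Delta$ elements.
\item Every set of $\theta|V|$ vertices spans at least $\frac{\theta^2}2|E|$ edges.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $\tau\in(0,1)$ be small. Apply Theorem~\ref{thm:lc} with $\alpha=\tau^{10}/324$ and $\gamma=\alpha/\Delta^4$ to turn $\varphi$ into a Label Cover instance. Let $\mathcal H$ be the space of families $y=(y_0,(y_{xj})_{x\in V,j\in[L]})$ of vectors in $\R^r$ such that
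\begin{equation}\label{eq:fold}
\sum_{j\in\pi_{ex}^{-1}(l)}y_{xj}=\sum_{j\in\pi_{ex'}^{-1}(l)}y_{x'j}\qquad\text{for all }e=\{x,x'\}\in E\text{ and }l\in[L'].
\end{equation}
Give it the norm $\|y\|^2=\|y_0\|^2+\E_x\sum_j\|y_{xj}\|^2$, where $x$ is uniform in $V$. For each $x$, each $i$, and each outcome $\omega=(\omega_1,\dots,\omega_L)$ of $L$ independent copies $\zeta_{i1},\dots,\zeta_{iL}$ of $\zeta_i$, define $u_{xi\omega}\in\mathcal H$ by
$$\langle u_{xi\omega},y\rangle=\frac{\Pr[\omega]}{|V|}\Big(\langle p_i,y_0\rangle+\sum_j\langle\omega_j,y_{xj}\rangle\Big)\qquad(y\in\mathcal H).$$
Let $A_\varphi$ be the Gram matrix of these vectors. Their sum is $(\sum_ip_i,0)$, which proves the claim about centering.

A linear map $\mathcal H\to\R^D$ is a family $Z$ of $D\times r$ matrices $Z_0,Z_{xj}$ satisfying~\eqref{eq:fold}. Put $\nu_x^2=\sum_j\|Z_{xj}\|^2$. By Lemma~\ref{lem:dual}, $\sqrt{\Clust(A_\varphi|B)}$ is the maximum of $\E_x\Psi_x$ subject to $\|Z_0\|^2+\E_x\nu_x^2\le1$, where
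\begin{equation}\label{eq:value}
\Psi_x=\sum_i\E h\Big(Z_0p_i+\sum_jZ_{xj}\zeta_{ij}\Big).
\end{equation}

\emph{Completeness.} If $\ell$ satisfies all edges and $M_0,M_1$ attain $\Dict(\T)$, take $Z_0=M_0$ and $Z_{xj}=\1_{\{j=\ell(x)\}}M_1$. This family is feasible, and $\Psi_x=\Dict(\T)$ for every $x$.

\emph{Soundness.} Suppose that $\varphi$ is unsatisfiable, and let $Z$ be feasible. We claim that
$$V'=\{x:\ \nu_x\le1/\tau\ \text{ and }\ \max_j\|Z_{xj}\|>\tau\}$$
has at most $\tau|V|$ elements. Assume otherwise. For $x\in V'$ put
$$I_x=\{j:\|Z_{xj}\|\ge\tau/3\},\qquad I_x'=\{j:\|Z_{xj}\|\ge\tau/(3\Delta)\}.$$
Then $1\le|I_x|\le9/\tau^4$ and $|I_x'|\le9\Delta^2/\tau^4$. By property 1, at most a fraction $81\gamma\Delta^4/\tau^8=\tau^2/4$ of the edges $e$ have an endpoint $x\in V'$ at which $\pi_{ex}$ is not injective on $I_x'$. By property 3, at least a $\tau^2/4$ fraction of the edges therefore lie inside $V'$ and have this injectivity at both ends.

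Let $e=\{x,x'\}$ be such an edge, and take $j$ with $\|Z_{xj}\|>\tau$. By property 2, the sum in~\eqref{eq:fold} over the fiber of $j$ has norm greater than $2\tau/3$. The matching fiber at $x'$ has at most one element of $I'_{x'}$, and its other elements contribute at most $\tau/3$. So it contains an element of $I_{x'}$. Consequently, labeling each $x\in V'$ by an independent uniform element of $I_x$ satisfies in expectation a fraction at least $\frac{\tau^2}4(\frac{\tau^4}9)^2=\alpha$ of the edges. This contradiction proves the claim.

By the claim and Markov's inequality, all but a $2\tau$ fraction of the vertices satisfy $\max_j\|Z_{xj}\|\le\tau$. Put $n_x^2=\|Z_0\|^2+\nu_x^2$, so that $\E_xn_x^2\le1$. For these vertices Lemma~\ref{lem:clt} gives $\Psi_x\le n_x\Gauss(\T)+c\Lambda\tau^{1/7}(1+\nu_x^2)$. For all vertices, $\Psi_x\le c\Lambda n_x$. Here $c$ depends only on $\T$. By Cauchy--Schwarz,
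$$\E_x\Psi_x\le\Gauss(\T)+2c\Lambda\tau^{1/7}+c\Lambda\sqrt{2\tau}.$$
It remains to choose $\tau$ small in terms of $\T$, $\Lambda$ and $\delta$.
\end{proof}

\subsection{The dependence on $\e$}

The randomized Exponential Time Hypothesis, combined with the sparsification lemma~\cite{IPZ}, gives a constant $a>0$ such that no bounded-error randomized algorithm decides 3SAT formulas with $M$ clauses in time $O(2^{aM})$.

\begin{proposition}\label{prop:B}
For every integer $q\ge2$ there are constants $0<c_-<c_+$ and $R_q,\Lambda>0$ with the following property. Given a formula $\varphi$ with $M$ clauses, in time $M^{O(1)}2^{O(M/q)}$ one can either certify that $\varphi$ is unsatisfiable, or construct $k=O_q(8^{M/q})$ vectors of $\ell_1$ norm at most $\Lambda$ whose Gram matrix $B_\varphi$ satisfies:
\begin{itemize}
\item all the vectors have Euclidean norm at most $R_q$, and two of them are opposite vectors of norm $R_q$;
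\item $C(B_\varphi)\ge c_+$ if $\varphi$ is satisfiable, and $C(B_\varphi)\le c_-$ otherwise.
\end{itemize}
The implied constants in the exponents are absolute.
\end{proposition}
\begin{proof}
Divide the clauses into $q$ groups of at most $\lceil M/q\rceil$ clauses. Let $\mathcal A_j$ be the set of assignments to the variables of group $j$ that satisfy this group. If some $\mathcal A_j$ is empty, then $\varphi$ is unsatisfiable. Otherwise, introduce a coordinate vector $e_{\{j,l\},b}$ for each pair $\{j,l\}$ and each assignment $b$ to the variables common to groups $j$ and $l$. For $a\in\mathcal A_j$ let
$$\psi(j,a)=\sum_{l\ne j}e_{\{j,l\},\,a|_l},$$
where $a|_l$ is the restriction of $a$ to the common variables. Let $\psi_*$ be the sum of $q-1$ further coordinate vectors.

Fix disjoint caps $E_1,\dots,E_q$ of positive measure in the unit sphere of $\R^9$, so close together that any two points of their union have inner product at least $1/2$. Let $E_0$ be the rest of the sphere, let $\mathcal A_0$ be a single point, and put $\psi(0,\cdot)=0$. Fix a unit vector $x_*\in\R^9$. For a small $\eta>0$ let $\mathcal N_j\subseteq E_j$ be a finite $\eta^3$-net of $E_j$. Our vectors are
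$$(x,\eta\psi(j,a))\quad(0\le j\le q,\ x\in\mathcal N_j,\ a\in\mathcal A_j),\qquad\text{and}\qquad\pm(x_*,\eta\psi_*).$$
The first assertion holds with $R_q^2=1+\eta^2(q-1)$, and we may take $\Lambda=q+2$.

Let $m\ge\max\{9,k-1\}$. Write a Gaussian vector in $\R^m$ as $g=(g',g'')$ with $g'\in\R^9$, and let $\varrho=\|g'\|$. Define
$$\Omega_j=\{g'/\varrho\in E_j\},\quad z_j=\E[g'\1_{\Omega_j}],\quad c_0=\frac{(\E\varrho)^2}9,\quad\Theta=\sum_{1\le j<l\le q}\|z_j+z_l\|^2,\quad\omega=\min_{1\le j\le q}\E[\varrho\1_{\Omega_j}].$$
A function into our set of vectors has the form $f=(X,\eta\Psi)$, and $\|P(f)\|^2=\|P(X)\|^2+\eta^2\|P(\Psi)\|^2$. Below, $o(1)$ refers to $\eta\to0$ with $q$ fixed, uniformly in $\varphi$.

\emph{The lower bound.} Choose $a_j\in\mathcal A_j$ for each $j$. On $\Omega_j$ let $X$ be a point of $\mathcal N_j$ within $\eta^3$ of $g'/\varrho$, and let $\Psi=\psi(j,a_j)$. Since $\|P(g'/\varrho)\|^2=c_0$, we always have $C(B_\varphi)\ge c_0-O(\eta^3)$. If the $a_j$ come from a satisfying assignment, then the nonzero rows of $P(\Psi)$ are the vectors $z_j+z_l$. In this case
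\begin{equation}\label{eq:yes}
C(B_\varphi)\ge c_0+\eta^2(\Theta-o(1)).
\end{equation}

\emph{The shape of an optimal function.} Let $f=(X,\eta\Psi)$ attain $C(B_\varphi)$. Since $\|P(\Psi)\|^2\le q-1$, we have $\|P(X)\|^2\ge c_0-o(1)$. After rotating $\R^m$ we may write $P(X)=\|P(X)\|\,(T,0)$, where $T$ is a positive semidefinite $9\times9$ matrix of norm one. Then
$$\|P(X)\|=\E\langle X,Tg'\rangle\le\E\|Tg'\|=\E\varrho\cdot\E\|Tg'/\varrho\|\le\frac{\E\varrho}3=\sqrt{c_0}.$$
The last inequality is Cauchy--Schwarz, and it is an equality only for $T=I/3$. By compactness, $T=I/3+o(1)$. It follows that $\E[\varrho-\langle X,g'\rangle]=o(1)$, so $X-g'/\varrho$ tends to zero in probability.

The boundaries of the caps and the points $\pm x_*$ have measure zero. So, outside an event of probability $o(1)$, the points $X$ and $g'/\varrho$ lie in the same $E_j$ and $X\ne\pm x_*$. Changing $\Psi$ on that event, we obtain a function $\widetilde\Psi$ which on each $\Omega_j$ equals $\psi(j,a(g))$ for some $a(g)\in\mathcal A_j$. By Bessel's inequality,
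\begin{equation}\label{eq:shape}
C(B_\varphi)\le c_0+\eta^2\big(\|P(\widetilde\Psi)\|^2+o(1)\big).
\end{equation}

\emph{The upper bound.} Fix $1\le j<l\le q$ and let $\Omega=\Omega_j\cup\Omega_l$. Partition $\Omega$ into sets $F_b$ according to the restriction $b$ of $a(g)$ to the variables common to groups $j$ and $l$. The rows of $P(\widetilde\Psi)$ that belong to this pair are the vectors $\E[g\1_{F_b}]$. Put
$$r_b=\E[\varrho\1_{F_b}],\qquad\bar r=\sum_br_b,\qquad\delta_{jl}=\sum_{b\ne b'}r_br_{b'}=\sum_br_b(\bar r-r_b).$$
The choice of the caps gives $\langle\E[g'\1_{F_b}],\E[g'\1_{F_{b'}}]\rangle\ge r_br_{b'}/2$, whence
\begin{equation}\label{eq:first}
\sum_b\|\E[g'\1_{F_b}]\|^2\le\|z_j+z_l\|^2-\frac{\delta_{jl}}2 .
\end{equation}
In dimension nine $\E[1/\varrho]=\E\varrho/8$, so $\E[\1_\Omega/\varrho]=\bar r/8$. For any $F\subseteq\Omega$, Bessel's inequality and the conditional Cauchy--Schwarz inequality give
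$$\|\E[g''\1_F]\|^2\le\E\big[\Pr[F\,|\,g'']^2\big]\le\E[\varrho\1_F]\cdot\E[\1_\Omega/\varrho]=\frac{\bar r}8\,\E[\varrho\1_F].$$
Apply this to $F_b$ and to $\Omega\setminus F_b$, and use $\E[g''\1_\Omega]=0$. We get
\begin{equation}\label{eq:second}
\|\E[g''\1_{F_b}]\|^2\le\frac{\bar r}8\min\{r_b,\bar r-r_b\}\le\frac{r_b(\bar r-r_b)}4 .
\end{equation}
Summing~\eqref{eq:first} and~\eqref{eq:second} yields $\|P(\widetilde\Psi)\|^2\le\Theta-\frac14\sum_{j<l}\delta_{jl}$.

Now sample independently a point of each $\Omega_j$, $1\le j\le q$, with density proportional to $\varrho$ with respect to Gaussian measure. Let $a_j$ be the value of $a(\cdot)$ at that point. The probability that $a_j$ and $a_l$ disagree on a common variable is at most $\delta_{jl}/\omega^2$. If $\varphi$ is unsatisfiable, then some pair always disagrees, so $\sum_{j<l}\delta_{jl}\ge\omega^2$. By~\eqref{eq:shape},
$$C(B_\varphi)\le c_0+\eta^2\big(\Theta-\omega^2/4+o(1)\big).$$
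Comparing this with~\eqref{eq:yes} and fixing $\eta=\eta(q)$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}(b)]
Suppose that such an algorithm exists. Fix $q$, and take $B_\varphi$ and the constants from Proposition~\ref{prop:B}. Note that $R(B_\varphi)=R_q$. Let $\T$ consist of the single pair $(0,\zeta)$, where $\zeta$ is a random sign. The two opposite vectors show that $\Dict(\T)\ge R_q$, and~\eqref{eq:Cm} shows that $\Gauss(\T)=\sqrt{C(B_\varphi)}$. Choose $\e$ and $\delta$, depending only on $q$, with
$$\big(\sqrt{c_-}+\delta\big)^2<\frac{c_+}{1+\e}.$$
Let $A_\varphi$ be the centered matrix given by Proposition~\ref{prop:reduction}, and run the algorithm on $(A_\varphi,B_\varphi)$.

If $\varphi$ is unsatisfiable, then every clustering has value at most $(\sqrt{c_-}+\delta)^2$. If $\varphi$ is satisfiable, then $\Clust(A_\varphi|B_\varphi)\ge R_q^2$, and~\eqref{eq:guarantee} gives $\E\val(\sigma)\ge c_+/(1+\e)$. By~\eqref{eq:value} all values are at most $R_q^2$, so $O_q(1)$ independent runs distinguish the two cases with bounded error. The order of $A_\varphi$ is $M^{O_q(1)}$. The total time is therefore $M^{O_q(1)}2^{O(M/q)}$, with a constant in the last exponent that does not depend on $q$. For large $q$ this contradicts the hypothesis.
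\end{proof}

\section{Concrete examples}

We finish the proof of Theorem~\ref{thm:explicit}.

\paragraph{A single pair.} Let $s$ have law $\mu^*$, and let $\Sigma$ be the covariance of $v_s$, whose trace is $R^2$. Put $\zeta=\Sigma^{-1/2}(v_s-w)$, with the inverse taken on the range of $\Sigma$. For $\lambda\ge0$ let $\T_\lambda$ consist of the single pair $(p,\zeta)$, where $\|p\|^2=\lambda$. Take $(M_0,M_1)$ proportional to $(wp^{\mathsf T},\Sigma^{1/2})$ and use $h(y)\ge\langle v_s,y\rangle$. This gives
\begin{equation}\label{eq:dictlambda}
\Dict(\T_\lambda)^2\ge R^2+\lambda\|w\|^2.
\end{equation}
The covariance of $\zeta$ is at most the identity, so by Jensen's inequality
\begin{equation}\label{eq:gausslambda}
\Gauss(\T_\lambda)\le\max\big\{\E h(\sqrt\lambda\,y+Tg):\ \|y\|^2+\|T\|^2\le1\big\}.
\end{equation}
For $\lambda=0$ the right side is $\sqrt C$. Hence $\kappa\ge R^2/C$, which completes part (a).

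\paragraph{Cases of equality.} Suppose that $w$ is orthogonal to every $v_s-w$. Then $\val(\sigma)$ equals $\|wu^{\mathsf T}\|^2$ plus the value of $\sigma$ for the vectors $v_s-w$. Lemma~\ref{lem:round} gives $\Clust(A|B)\ge\|wu^{\mathsf T}\|^2+C\cdot S(A)$, and~\eqref{eq:ball} gives $\SDP(A|B)\le\|wu^{\mathsf T}\|^2+R^2S(A)$. Since $C\le R^2$, Theorem~\ref{thm:sharp} shows that $\kappa\le R^2/C$. This applies to $I_k$, for which $R^2=1-1/k$ and, when $k\ge3$, $C=\frac9{8\pi}$ by~\cite{OAI-P,Hei}.

If $k=2$, write the two vectors as $w\pm v$, and write $w=tv+w'$ with $w'\perp v$. Here $R^2/C=\pi/2$. The vectors $x_i=x_{i1}-x_{i2}$ have norm one, and the objective of $\SDP(A|B)$ equals
$$\|w'\|^2\|u\|^2+\|v\|^2\Big\|tu\otimes x_0+\sum_iu_i\otimes x_i\Big\|^2.$$
By the positive semidefinite Grothendieck inequality~\cite{Rietz}, replacing $x_0,\dots,x_n$ by suitable signs loses at most a factor $\pi/2$. By symmetry the sign of $x_0$ can be taken positive, and then the signs define a clustering. Thus $\kappa\le\pi/2$, which completes part (b).

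\paragraph{A strict inequality.} The matrix in part (c) is the Gram matrix of $(1,0)$, $(-1,0)$ and $(0,\sqrt2)$. This triangle is acute, and its circumcircle gives $R^2=9/8$ and $\|w\|^2=1/8$. We may work in the plane, with $2\times2$ matrices $T$.

Let $T$ have rows $t_1,t_2$ and norm one. The range of three real numbers is half the sum of their pairwise distances. By the symmetry of $g$ it follows that
$$\E h(Tg)=\frac{2\|t_1\|+\|t_1-\sqrt2t_2\|+\|t_1+\sqrt2t_2\|}{2\sqrt{2\pi}}\le\frac{\sqrt{1-\|t_2\|^2}+\sqrt{1+\|t_2\|^2}}{\sqrt{2\pi}}\le\sqrt{\frac2\pi}.$$
Equality holds throughout exactly when $t_2=0$. So $C=2/\pi$ and $R^2/C=9\pi/16$.

Let $(y_\lambda,T_\lambda)$ attain the maximum in~\eqref{eq:gausslambda}, and let $f_\lambda(g)$ be a vector $v_s$ attaining $h(\sqrt\lambda\,y_\lambda+T_\lambda g)$. As $\lambda\to0$, every limit point of $T_\lambda$ maximizes $\E h(Tg)$, so it has $\|t_1\|=1$ and $t_2=0$. Along the corresponding subsequence, $f_\lambda(g)$ converges almost surely to $(\mathrm{sign}\langle t_1,g\rangle,0)$. Hence $\E f_\lambda\to0$, and
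$$\Gauss(\T_\lambda)^2\le\Big(\sqrt\lambda\,\langle y_\lambda,\E f_\lambda\rangle+\langle T_\lambda,P(f_\lambda)\rangle\Big)^2\le\lambda\|\E f_\lambda\|^2+C=C+o(\lambda).$$
Together with~\eqref{eq:dictlambda}, this gives
$$\kappa\ge\frac{R^2+\lambda/8}{C+o(\lambda)}>\frac{R^2}C$$
for small $\lambda>0$. This proves part (c).\qed

\end{document}
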